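\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\at}{at}

\title[Prescribed partial rigidity rates]{Prescribed partial rigidity rates in linear complexity subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial rigidity rate of a measure preserving system is the largest $\delta$ for which there is a sequence $(n_k)$ with $\liminf_k\mu(A\cap T^{-n_k}A)\geq\delta\mu(A)$ for all measurable sets $A$. Given any $\delta_0,\dots,\delta_{d-1}\in(0,1]$, we construct a minimal binary subshift of linear word complexity with exactly $d$ ergodic measures, whose rates are these numbers and are all attained along $(3^{k^2})_{k\in\N}$. The measures are weakly mixing, and those that are not rigid are mildly mixing. The complexity satisfies $\limsup_n p(n)/n\leq C\sum_i\delta_i^{-1/2}$ for an absolute constant $C$. We prove that, up to the value of $C$, this is the lowest possible for every $d$ and every choice of the rates.
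\end{abstract}

\maketitle

\section{Introduction}

Partial rigidity, which goes back to Friedman \cite{Friedman} and King \cite{King}, asks that a fixed fraction of every set come back to that set along one sequence of times. It rules out strong mixing, and it holds in many systems of low complexity, among them interval exchange transformations and systems of exact finite rank \cite{Katok,Danilenko}.

Formally, $\delta>0$ is a \emph{constant of partial rigidity} of a measure preserving system $(X,\mu,T)$ along an increasing sequence of integers $(n_k)_{k\in\N}$ if
\begin{equation}\label{eq:rigid}
\liminf_{k\to\infty}\mu(A\cap T^{-n_k}A)\geq\delta\mu(A)\quad\text{for every measurable set }A.
\end{equation}
We then call $(n_k)_{k\in\N}$ a \emph{partial rigidity sequence}. The \emph{partial rigidity rate} $\delta_\mu$ is the supremum of these constants over all sequences, and is $0$ if there are none. It is an isomorphism invariant.

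Donoso, Maass and Radi\'c \cite{DMR} computed this invariant for several substitutions. Taking infinite products, they showed that every number in $[0,1]$ is the rate of some system, and they credit an analogous result to Friedman. Radi\'c \cite{Radic2} recently proved that the rates of primitive constant length substitutions are dense in $[0,1]$. Several measures on one space were first treated in \cite{Radic}. The main theorem of that paper gives, for every $d$, a minimal subshift of non-superlinear complexity with $d$ ergodic measures whose rates are distinct and are attained along a common sequence. Those rates are particular rationals of the form $(L-1)/(L+1)$, and the measures have rational eigenvalues. The paper ends by asking for algebraically independent rates and for weakly mixing measures.

We answer both questions, and we determine, up to an absolute factor, how much complexity a given list of rates requires. For a subshift $X$ with word complexity $p_X$, write
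\[
c(X)=\limsup_{n\to\infty}\frac{p_X(n)}{n}.
\]

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $\delta_0,\dots,\delta_{d-1}\in(0,1]$. There is a minimal subshift $X\subset\{0,1\}^{\Z}$ with exactly $d$ ergodic measures $\mu_0,\dots,\mu_{d-1}$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta_{\mu_i}=\delta_i$ for every $i$, and this rate is attained along $(3^{k^2})_{k\in\N}$;
\item every $\mu_i$ is weakly mixing, and is mildly mixing if $\delta_i<1$;
\item $c(X)\leq10^5\sum_{i=0}^{d-1}\delta_i^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
If $\mu_0,\dots,\mu_{d-1}$ are distinct ergodic measures of an infinite minimal subshift $X$, then, with the convention $0^{-1/2}=\infty$,
\[
c(X)\geq\frac19\sum_{i=0}^{d-1}\delta_{\mu_i}^{-1/2}.
\]
\end{theorem}

Creutz \cite{Creutz} proved that every ergodic measure of a subshift of non-superlinear complexity is partially rigid. Hence Theorem~\ref{thm:main} covers every list of rates that can occur in the class considered in \cite{Radic}, and it does so inside the smaller class of linear complexity. In (ii), strong mixing is impossible, and so is mild mixing when $\delta_i=1$. By Theorem~\ref{thm:lower}, only the numerical constant in (iii) can be improved.

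Theorem~\ref{thm:lower} can be read as a weighted form, with a weaker constant, of the bounds of Boshernitzan \cite{Bosh} and of Cyr and Kra \cite{CK} on the number of ergodic measures. For $d=1$, the two theorems say that the infimum of the rates compatible with $c(X)\leq K$ has order $K^{-2}$ as $K\to\infty$. This is also the order of the constant that Katok's argument \cite{Katok} gives for exchanges of $K$ intervals. For related thresholds concerning partial mixing and $\liminf_n p_X(n)/n$, see \cite{Creutz2}.

We follow the strategy of \cite{Radic}, which is to glue $d$ uniquely ergodic subshifts by placing rare pieces of each inside the others. There it is carried out for constant length substitutions. In Section~\ref{sec:gluing} we glue arbitrary strictly ergodic subshifts of linear complexity, preserving each measure up to isomorphism and the total complexity up to a constant factor. Without control of the complexity, much more general realization theorems are known \cite{Down,KO}. In Section~\ref{sec:lower} we deduce Theorem~\ref{thm:lower} from Kac's lemma.

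In Section~\ref{sec:computation} we build the systems to be glued. They are towers over the $3$-adic odometer, modeled on the description of Chacon's transformation used in \cite{PR,JPRR}. The roof combines $K$ translates of a Chacon-type cocycle with independent weights. The complexity then has order $Kn$, while the long ergodic sums of the roof take each value with probability $O(K^{-2})$. Switching the cocycle off at sparse scales, on a set of adjustable measure, raises the rate to exactly the prescribed value.

\section{Preliminaries and notation}

\subsection{Symbolic dynamical systems}

Let $\cA$ be a finite alphabet and $S$ the shift on $\cA^\Z$. A \emph{subshift} is a nonempty closed set $X\subset\cA^\Z$ with $SX=X$. It is \emph{minimal} if all its orbits are dense. We write $\cL(X)$ for the set of words that appear in $X$, $\cL_n(X)$ for those of length $n$, and $p_X(n)=|\cL_n(X)|$. The complexity is \emph{linear} if $c(X)<\infty$ and \emph{non-superlinear} if $\liminf_np_X(n)/n<\infty$. Conjugacies are sliding block codes, so they preserve $c(X)$. The cylinder of a word $u$ is $[u]=\{x\in X:x_{[0,|u|)}=u\}$, and $\freq(u,w)$ is the number of occurrences of $u$ in $w$ divided by $|w|$.

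We denote by $\pi(u)\in[1,|u|]$ the least period of a nonempty word $u$. The theorem of Fine and Wilf \cite{FW} states that a word with periods $a$ and $b$ and length at least $a+b-\gcd(a,b)$ has period $\gcd(a,b)$. Consequently,
\begin{equation}\label{eq:FW}
\pi(u)=\pi(u')\quad\text{if $u$ and $u'$ share a subword of length at least }\pi(u)+\pi(u')-1 .
\end{equation}

\begin{lemma}\label{lem:periods}
Let $X$ be an infinite minimal subshift and $n\geq1$. Then some $w\in\cL_n(X)$ has $\pi(w)>n/2$, and
\[
\sum_{u\in\cL_n(X)}\frac{n}{\pi(u)}\leq6\,p_X(n).
\]
\end{lemma}

\begin{proof}
If the first claim failed, then by \eqref{eq:FW} all the subwords of length $n$ of a point of $X$ would have the same least period, and the point would be periodic.

The words with $\pi(u)>n/4$ contribute at most $4p_X(n)$ to the sum. Suppose that $\pi=\pi(u)\leq n/4$. Since $X$ has no periodic points, there is $x\in[u]$ with $S^\pi x\notin[u]$. The largest $e$ such that $x_{[0,e)}$ has period $\pi$ then satisfies $n\leq e<n+\pi$. For $0\leq k\leq n/(2\pi)$, the longest prefix of period $\pi$ of $x_{[k\pi,k\pi+n)}$ has length $\min(n,e-k\pi)$. These words are therefore distinct, there are at least $n/(2\pi)$ of them, and each starts with the first $\lceil n/2\rceil$ letters of $u$. By \eqref{eq:FW}, those letters determine $u$ among the words of length $n$ with least period at most $n/4$. So the remaining words contribute at most $2p_X(n)$.
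\end{proof}

\subsection{Invariant measures}

Invariant measures are Borel probability measures. We write $\mu(u)=\mu([u])$ and, for a set $W$ of words of equal length, $\mu(W)=\sum_{u\in W}\mu(u)$. The sets $S^j[u]$ with $0\leq j<\pi(u)$ are pairwise disjoint, so $\mu(u)\leq1/\pi(u)$. Kac's lemma gives $\int_A\tau_A\,d\mu\leq1$, where $\tau_A$ is the first return time to $A$.

A subshift is \emph{strictly ergodic} if it is minimal and has only one invariant measure. Equivalently, every word of its language has a uniform positive frequency. An ergodic system $(X,\mu,T)$ is \emph{weakly mixing} if $1$ is its only eigenvalue. It is \emph{mildly mixing} if $\liminf_{n\to\infty}\mu(A\triangle T^{-n}A)>0$ whenever $0<\mu(A)<1$.

\subsection{Partial rigidity rate for subshifts}

For an invariant measure $\mu$ of a subshift and $m,t\geq1$, set
\[
R_m(t)=\mu\{x:x_{[0,m)}=x_{[t,t+m)}\}.
\]
The next lemma is a version of one half of the description of $\delta_\mu$ by complete words in \cite{DMR}.

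\begin{lemma}\label{lem:matches}
Let $\mu$ be an ergodic measure of an infinite minimal subshift $X$, and let $\delta>\delta_\mu$. For every sufficiently large $m$, we have $R_m(t)\leq\delta$ for all $t\geq1$.
\end{lemma}

\begin{proof}
For fixed $t$, the numbers $R_m(t)$ decrease to $0$. If the lemma fails, there are therefore $t_m\to\infty$ with $R_m(t_m)>\delta$. Pass to a subsequence along which $t_m$ increases and $(\mathrm{id},S^{t_m})_*\mu$ converges weakly to a measure $\kappa$ on $X\times X$. Each clopen set $\{x_{[-j,j]}=x'_{[-j,j]}\}$ has $\kappa$-measure at least $\delta$, and hence so does the diagonal $\Delta$. The restriction of $\kappa$ to $\Delta$ projects to an invariant measure dominated by $\mu$, which is $\kappa(\Delta)\mu$ by ergodicity. For clopen $A$, this gives $\lim\mu(A\cap S^{-t_m}A)=\kappa(A\times A)\geq\delta\mu(A)$. By approximation \eqref{eq:rigid} holds, contradicting $\delta>\delta_\mu$.
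\end{proof}

\section{The gluing technique for linear complexity subshifts}\label{sec:gluing}

The basic operation overwrites rare occurrences of a word with a foreign word of the same length. We always do this in the same context, so that few new words appear.

\begin{lemma}\label{lem:replace}
Let $Y\subset\cA^\Z$ be an infinite strictly ergodic subshift with invariant measure $\nu$. Let $v\in\cL_t(Y)$ and $v'\in\cA^t\setminus\cL_t(Y)$ both start and end with a possibly empty word $u$. Call a word \emph{old} if it belongs to $\cL(Y)$ or is a subword of $v'$. For every sufficiently large $s$ there are a subshift $\tilde Y\subset\cA^\Z$ and a conjugacy $\phi\colon Y\to\tilde Y$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu\{x:\phi(x)_0\neq x_0\}\leq t/s$;
\item $\cL_t(Y)\cup\{v'\}\subset\cL_t(\tilde Y)$;
\item the words of $\tilde Y$ of length at most $|u|$ are old, and those of length at most $t$ are concatenations of two possibly empty old words;
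\item for $n\leq s$, at most $2n$ words of $\cL_n(\tilde Y)$ are not old;
\item for $n\geq s$, $p_{\tilde Y}(n)\leq p_Y(5n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s\geq4t$ such that every word of $\cL_s(Y)$ contains every word of $\cL_t(Y)$. By Lemma~\ref{lem:periods} there is $w\in\cL_{3s}(Y)$ with $\pi(w)>3s/2$. Fix an occurrence of $v$ in its middle third, and write $w=\alpha v\beta$. Define $\phi(x)$ by replacing this block $v$ with $v'$ in every occurrence of $w$ in $x$, and put $\tilde Y=\phi(Y)$. The replaced blocks start more than $3s/2$ apart. So the $s$ letters on each side of a replaced block are unchanged, and they are the same for all blocks.

Let $P$ be the set of starting positions of the replaced blocks. The positions of $\phi(x)$ at which a word of $\cA^t\setminus\cL_t(Y)$ starts form the set $P+F$, where $F\subset(-t,t)$ contains $0$ and does not depend on $x$. The elements of $P$ are more than $6t$ apart, so $P+F$ determines $P$. Hence $\phi$ is injective, and it is a conjugacy.

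Property (a) follows from $\nu(w)\leq1/\pi(w)$. Property (b) holds because $\phi(x)$ contains unchanged stretches of length $s$. A window of length at most $|u|$ that contains a changed letter lies inside a replaced block, and a window of length at most $t$ crosses at most one end of such a block. This gives (c). A word of length $n\leq s$ that is not old occurs in $\alpha v'\beta$ across one of the two ends of $v'$, which gives (d). Finally, $\phi(x)_0$ depends only on $x_{[-2s,2s]}$, so $p_{\tilde Y}(n)\leq p_Y(n+4s)$, and (e) follows.
\end{proof}

\begin{theorem}\label{thm:gluing}
Let $Y_0,\dots,Y_{d-1}\subset\cA^\Z$ be pairwise disjoint infinite strictly ergodic subshifts of linear complexity, with invariant measures $\nu_0,\dots,\nu_{d-1}$. There is a minimal subshift $X\subset\cA^\Z$ with exactly $d$ ergodic measures $\mu_0,\dots,\mu_{d-1}$ such that $(X,\mu_j,S)$ is isomorphic to $(Y_j,\nu_j,S)$ for every $j$, and
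\[
c(X)\leq5\sum_{j=0}^{d-1}c(Y_j)+4d .
\]
\end{theorem}

\begin{proof}
Fix $n_0$ such that the sets $\cL_{n_0}(Y_j)$ are pairwise disjoint. We construct inductively pairwise disjoint subshifts $X_0^k,\dots,X_{d-1}^k$, conjugacies $\Phi_j^k\colon Y_j\to X_j^k$, and a word $u_k$ of length $t_k$ that belongs to every $\cL(X_j^k)$. We write $\mu_j^k$ for the invariant measure of $X_j^k$ and $U_k=\bigcup_jX_j^k$. To start, $X_j^0=Y_j$, $\Phi_j^0$ is the identity and $u_0$ is empty.

Suppose that stage $k$ is built. Apply the Poincar\'e recurrence theorem to $[u_k]\times\dots\times[u_k]$ in the product of the $d$ systems. It gives arbitrarily large $t$ such that every $\cL_t(X_j^k)$ contains a word $v_j$ that starts and ends with $u_k$. Choose such a length $t=t_{k+1}>t_k$, so large that the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item The sets $\cL_{t_{k+1}}(X_j^k)$ are pairwise disjoint.
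\item Every word of $X_j^k$ of length at least $t_{k+1}/2$ contains every word of $\cL_{t_k}(X_j^k)$.
\item If $z$ has length $t_{k+1}$ and is a concatenation of two words of $U_k$, then some convex combination $\mu_z$ of the $\mu_j^k$ satisfies $|\freq(w,z)-\mu_z(w)|\leq2^{-k}$ whenever $1\leq|w|\leq k$.
\item $p_{U_k}(n)\leq\big(\sum_jc(Y_j)+2^{-k}\big)n$ for all $n\geq t_{k+1}$.
\end{enumerate}
These hold for large $t$ by disjointness, minimality, unique ergodicity and conjugacy invariance of $c$, respectively.

Let $i\equiv k\pmod d$, and put $u_{k+1}=v_i$ and $\Phi_i^{k+1}=\Phi_i^k$. For $j\neq i$, apply Lemma~\ref{lem:replace} to $X_j^k$ with $(u,v,v')=(u_k,v_j,v_i)$ and a common $s=s_k$, and compose $\Phi_j^k$ with the resulting conjugacy. To choose $s_k$, let $\rho_k\geq n_0$ bound the radii of the block codes $(\Phi_j^k)^{-1}$, with $\rho_k$ nondecreasing in $k$. We require that $\eta_k=t_{k+1}/s_k$ satisfy
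\begin{equation}\label{eq:eta}
(2\rho_k+1)\eta_k\leq2^{-k-3}.
\end{equation}
By (a),
\begin{equation}\label{eq:separate}
\mu_j^{k+1}\big(\cL_{n_0}(Y_j)\big)\geq1-n_0\sum_{l\leq k}\eta_l\geq\frac34 .
\end{equation}
So the minimal subshifts $X_j^{k+1}$ are distinct, and hence disjoint. This completes the induction.

By (b) and (c), $\cL_n(U_{k+1})=\cL_n(U_k)$ for $n\leq t_k$. There is thus a subshift $X$ with $\cL_n(X)=\cL_n(U_k)$ whenever $n\leq t_k$. By (c),
\begin{equation}\label{eq:two}
\text{every word of $\cL_{t_{k+1}}(X)$ is a concatenation of two words of $U_k$.}
\end{equation}

\emph{Minimality.} By \eqref{eq:two} and (G2), every word of $\cL_{t_{k+1}}(X)$ contains $u_k$. If $w\in\cL(X)$, then by (b) there is $i$ such that $w\in\cL(X_i^k)$ for all large $k$. For large $k\equiv i\pmod d$, (G2) shows that $w$ occurs in $u_{k+1}$. Hence $w$ occurs in all sufficiently long words of $X$.

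\emph{The measures.} By (a), \eqref{eq:eta} and the Borel--Cantelli lemma, $\Phi_j=\lim_k\Phi_j^k$ exists $\nu_j$-almost everywhere. The measure $\mu_j=(\Phi_j)_*\nu_j=\lim_k\mu_j^k$ is ergodic and is carried by $X$. These measures are distinct by \eqref{eq:separate}. The points $\Phi_j(y)$ and $\Phi_j^k(y)$ agree on $[-\rho_k,\rho_k]$ outside a set of measure at most $(2\rho_k+1)\sum_{l\geq k}\eta_l\leq2^{-k-2}$. So, for almost every $y$ and all large $k$, the local rule of $(\Phi_j^k)^{-1}$ recovers $y_0$ from $\Phi_j(y)$. Thus $\Phi_j$ is an isomorphism.

If $\mu$ is any invariant measure of $X$, then for every word $w$,
\[
\mu(w)=\lim_{k\to\infty}\sum_{z\in\cL_{t_{k+1}}(X)}\mu(z)\freq(w,z).
\]
By \eqref{eq:two} and (G3), $\mu$ is a limit of convex combinations of $\mu_0^k,\dots,\mu_{d-1}^k$. It is therefore a convex combination of the $\mu_j$, and there are no other ergodic measures.

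\emph{Complexity.} By (d), $p_{U_{k+1}}(n)\leq p_{U_k}(n)+2dn$ for $n\leq s_k$. By (e) and (G1), $p_{U_{k+1}}(n)\leq p_{U_k}(5n)$ for $n\geq s_k$. If $t_{k+1}<n\leq t_{k+2}$, then $n\leq s_{k+1}$, and so
\[
p_X(n)=p_{U_{k+2}}(n)\leq p_{U_{k+1}}(n)+2dn\leq p_{U_k}(5n)+4dn .
\]
We conclude with (G4).
\end{proof}

\section{Lower bound for the partial rigidity rates}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by comparing two estimates. If there are few words of length $n$, then Kac's lemma forces them to return quickly. If the rate is small, then a word containing a long repetition has small measure, so there must be many such words. The two estimates concern different lengths, and we combine them by averaging over the lengths.

\begin{proposition}\label{prop:log}
Let $\mu$ be an ergodic measure of an infinite minimal subshift $X$. Let $W_n\subset\cL_n(X)$ satisfy $\mu(W_n)\to1$, and set $Q(n)=\sum_{u\in W_n}n/\pi(u)$. Then
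\[
\liminf_{L\to\infty}\frac1{\log L}\sum_{n=1}^L\frac{Q(n)}{n^2}\geq(2\delta_\mu)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Fix $\delta>\delta_\mu$. Take $m$ as in Lemma~\ref{lem:matches}, with $\mu(W_n)>0$ for all $n\geq m$. Define
\[
\theta_n(x)=n+\min\{t\geq1:x_{[t,t+n)}=x_{[0,n)}\},\qquad \ell_N(x)=\#\{n\geq m:\theta_n(x)\leq N\}.
\]
The sequence $\theta_n(x)$ is increasing. Also, $\ell_N(x)\leq N$, and $\ell_N(x)$ depends only on $x_{[0,N)}$.

By Kac's lemma, $\int_{[u]}\theta_n\,d\mu\leq n\mu(u)+1\leq2n/\pi(u)$ for $u\in\cL_n(X)$. Summing over $W_n$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:kac}
\int\frac{d\mu}{\theta_n}\geq\frac{\mu(W_n)^2}{2Q(n)}\qquad(n\geq m).
\end{equation}

Next, let $u\in\cL_N(X)$, and suppose that $\ell_N$ takes the value $\ell\geq1$ on $[u]$. The prefix of $u$ of length $m+\ell-1$ occurs again in $u$, at some position $t\geq1$. So the sets $S^j[u]$ with $0\leq j<\ell$ are contained in $\{x:x_{[0,m)}=x_{[t,t+m)}\}$. It follows that $\min(\ell,\pi(u))\mu(u)\leq R_m(t)\leq\delta$, and hence $\ell\mu(u)\leq\delta N/\pi(u)$. Therefore
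\begin{equation}\label{eq:ell}
\int\ell_N\,d\mu\leq\delta Q(N)+N(1-\mu(W_N)).
\end{equation}

For every $x$ and every $L\geq m$,
\[
\sum_{N=1}^L\frac{\ell_N(x)}{N^2}=\sum_{n=m}^L\ \sum_{\theta_n(x)\leq N\leq L}\frac1{N^2}\geq\sum_{n=m}^L\Big(\frac1{\theta_n(x)}-\frac1{L+1}\Big).
\]
Put $\Sigma_L=\sum_{n\leq L}Q(n)/n^2$. Integrate the last inequality, and apply \eqref{eq:ell}, \eqref{eq:kac} and the Cauchy--Schwarz inequality. This gives
\[
\delta\Sigma_L+o(\log L)\geq\sum_{n=m}^L\frac{\mu(W_n)^2}{2Q(n)}\geq\frac1{2\Sigma_L}\Big(\sum_{n=m}^L\frac{\mu(W_n)}n\Big)^2=\frac{(1+o(1))\log^2L}{2\Sigma_L}.
\]
Thus $\liminf_L\Sigma_L/\log L\geq(2\delta)^{-1/2}$. Let $\delta$ decrease to $\delta_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The measures $\mu_i$ are distinguished by their values on finitely many words. By the ergodic theorem, there are therefore pairwise disjoint sets $W_n^0,\dots,W_n^{d-1}\subset\cL_n(X)$ with $\mu_i(W_n^i)\to1$. By Lemma~\ref{lem:periods}, the corresponding sums satisfy $\sum_iQ_i(n)\leq6p_X(n)$. Proposition~\ref{prop:log} then gives
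\[
\sum_{i=0}^{d-1}(2\delta_{\mu_i})^{-1/2}\leq\liminf_{L\to\infty}\frac6{\log L}\sum_{n=1}^L\frac{p_X(n)}{n^2}\leq6\,c(X).
\]
Since $6\sqrt2<9$, the theorem follows.
\end{proof}

\section{Computation of the partial rigidity rates}\label{sec:computation}

Fix $\delta\in(0,1]$, and let $q$ be the least power of $3$ with $q^2\geq54/\delta$. Then $q\geq9$. We set
\begin{equation}\label{eq:K}
K=6q+1\leq134\,\delta^{-1/2},\qquad\epsilon=3/q^2\leq\delta/18 .
\end{equation}
Our goal is a strictly ergodic subshift $Y$ with rate $\delta$ and $c(Y)\leq144K$.

\subsection{Sums along arithmetic progressions}

Let $\Z_3$ be the ring of $3$-adic integers, $\PP$ its Haar probability measure and $\val$ the $3$-adic valuation. For $y\neq0$, define $\chi(y)\in\{-1,1\}$ by $3^{-\val(y)}y\equiv\chi(y)\pmod3$. Then $\chi(3y)=\chi(y)$, and $\chi(y)$ depends only on $y\bmod3^a$ when $3^a\nmid y$.

For a function $g$ from $\Z_3\setminus\{0\}$ to $\Z$ or $\Z^2$, a point $y\in\Z_3\setminus\Z$ and $N\geq0$, define
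\[
V_Ng(y)=\Bigg(\sum_{\substack{0\leq i<N\\ i\equiv j\ (\mathrm{mod}\ K)}}g(y+i)\Bigg)_{0\leq j<K}.
\]
We call $\{y,\dots,y+N-1\}$ the \emph{window}. The progression $y+j,y+j+K,\dots$ inside it is the $j$th \emph{strand}, and the \emph{length} of a strand is its number of points. For a function $F$ on $\Z_3$ with countably many values, $\at(F)=\max_\xi\PP(F=\xi)$ is the largest atom of its law. We write $\at(F\mid C)$ for the largest atom of its law conditioned on a set $C$.

\begin{lemma}\label{lem:renorm}
Suppose that $g(y)$ depends only on $y\bmod3^a$ when $3^a\nmid y$, and put $g^{[a]}(z)=g(3^az)$. For every class $C$ modulo $3^a$ there is $N'\in\{\lfloor N/3^a\rfloor,\lceil N/3^a\rceil\}$ such that
\[
\at(V_Ng\mid C)=\at(V_{N'}g^{[a]}).
\]
\end{lemma}

\begin{proof}
For $y\in C$, the multiples of $3^a$ in the window are the points $y+i_0+3^ai=3^a(z+i)$ with $0\leq i<N'$. Here $i_0$ and $N'$ are constant on $C$, and $z$ has law $\PP$. The other points contribute a constant vector. Up to that vector, $V_Ng(y)$ is $V_{N'}g^{[a]}(z)$ with its coordinates permuted by $j\mapsto i_0+3^aj\bmod K$.
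\end{proof}

The next estimate is the source of the exponent $1/2$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:atoms}
For every $N\geq q^2$, we have $\at(V_N\chi)\leq\epsilon$.
\end{lemma}

\begin{proof}
By induction and Lemma~\ref{lem:renorm} with $a=1$, we may assume that $q^2\leq N\leq3q^2$. Then $K\leq N\leq K(q-1)$, so every strand has length between $1$ and $q-1$. Since $K>6q$, there is a set $J$ of $3q$ consecutive indices whose strands have the same length $s$. Suppose that $V_N\chi(y)=V_N\chi(y')$.

We first show that $y\equiv y'\pmod q$. Otherwise, the sets $\{y+Ki\}_{0\leq i<s}$ and $\{y'+Ki\}_{0\leq i<s}$ are different modulo $q$, because after division by $K$ they are proper arcs of $\Z/q\Z$ with different starting points. They have the same size, so some $y+Ki_0$ in the first set is not congruent to any element of the second. Choose $j_+,j_-\in J$ with
\[
y+Ki_0+j_\pm\equiv\pm q\pmod{3q}.
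\]
As $j_+\equiv j_-\pmod q$, the strands $j_+$ and $j_-$ of any window are congruent modulo $q$, term by term. For $y'$ they contain no multiple of $q$, so their sums are equal. For $y$ each contains exactly one multiple of $q$, at which $\chi$ equals $1$ and $-1$ respectively, so their sums differ by $2$. This is a contradiction.

It follows that $\chi(y+i)=\chi(y'+i)$ whenever $q\nmid y+i$. Each strand contains at most one multiple of $q$, and the sums along the strands agree. Hence $\chi(y+i)=\chi(y'+i)$ for all $0\leq i<N$.

Suppose now that $y\neq y'$, and let $b=\val(y'-y)$. If $3^{b+1}\leq N$, there is $0\leq i<N$ with $y+i\equiv y'-y\pmod{3^{b+1}}$. Then $y'+i\equiv2(y'-y)$, so $\chi(y'+i)=-\chi(y+i)$, which is impossible. Thus $3^{-b}<3/N$. Every level set of $V_N\chi$ therefore lies in a ball of measure at most $3/N\leq\epsilon$.
\end{proof}

A weaker bound survives when $\chi$ is switched off at some valuations.

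\begin{lemma}\label{lem:weak}
Let $J\subset\{0,1,2,\dots\}$ and $\psi=\chi\one_{\val\in J}$. If some strand has length $s\geq1$ with $\val(s)\in J$, then $\at(V_N\psi)\leq2/3$.
\end{lemma}

\begin{proof}
It is enough to bound the atoms of $G(y)=\sum_{i=0}^{s-1}\psi(y+Ki)$. With $a=\val(s)$,
\[
G(y+K3^a)-G(y)=\sum_{i=0}^{3^a-1}\big(\psi(y+Ki+Ks)-\psi(y+Ki)\big).
\]
Only the unique $i$ with $3^a\mid y+Ki$ can contribute. Let $F$ be the set of $y$ for which this $i$ satisfies $y+Ki\equiv Ks\pmod{3^{a+1}}$. On $F$ the difference is $\pm2$. The sets $F$ and $F+K3^a$ are disjoint and have measure $1/3$. A level set of $G$ contains at most one of $y$ and $y+K3^a$ for each $y\in F$, so its measure is at most $2/3$.
\end{proof}

\subsection{The tower and its symbolic model}

We first fix the parameters. If $\delta<1$, choose the integer $H$ and the number $\lambda\in(\delta,1)$ so that
\begin{equation}\label{eq:beta}
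\beta:=K3^{-H}\in\Big(\frac{1-\delta}{18},\frac{1-\delta}6\Big],\qquad\lambda(1-\beta)=\delta,
\end{equation}
and put $H_k=H$ for all $k$. If $\delta=1$, take any $H$ with $K3^{-H}\leq1/6$, and put $\lambda=1$ and $H_k=k$. In both cases, let
\[
L_0=q^23^H,\qquad L=12L_0,\qquad B=10HL,
\]
and let $M=3^\sigma$ be any power of $3$ with $M\geq11B^{2K}$.

From now on, $k$ ranges over the integers $k\geq\sigma+H$. Put $\ell_k=k^2-\sigma$ and $I_k=[\ell_k,\ell_k+H_k)$. Let $E_k$ be the set of $y\in\Z_3$ whose least nonnegative residue modulo $3^{\ell_k+k}$ is smaller than
\[
\omega_k=3^{\ell_k+H_k}\lfloor\lambda3^{k-H_k}\rfloor .
\]
Define $f\colon\Z_3\setminus\{0\}\to\Z^2$ by
\[
f(y)=\begin{cases}
(\chi(y),0)&\text{if }\val(y)\notin\bigcup_kI_k,\\
(0,0)&\text{if }\val(y)\in I_k\text{ and }y\in E_k,\\
(0,\chi(y))&\text{if }\val(y)\in I_k\text{ and }y\notin E_k.
\end{cases}
\]
This function is locally constant. We use three further properties.
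\begin{enumerate}[label=(F\arabic*)]
\item Let $3^a\nmid y$. If $a$ lies in none of the intervals $(\ell_k,\ell_k+k)$, then $f(y)$ depends only on $y\bmod3^a$. If $a\in(\ell_k,\ell_k+k)$, then $f(y)$ depends in addition on $\one_{E_k}(y)$, but only when $\val(y)\in I_k$. Moreover, for such $a$, the function $\one_{E_k}$ can change value along a window only at points congruent to $0$ or $\omega_k$ modulo $3^a$.
\item The function $f\one_{\val<\ell_k}$ depends only on $y\bmod3^{\ell_k}$ and has mean zero. Indeed, $\chi\one_{\val=b}$ has period $3^{b+1}$ and mean zero, and if $b\in I_j$, then $E_j$ consists of whole periods. In particular $\int f\,d\PP=0$.
\item Fix $D\geq0$. Condition on any class modulo $3^{\ell_k+H_k+D}$, and consider a window of length at most $3^{\ell_k+H_k+D}$. As $k\to\infty$, the window is contained in $E_k$ with probability $\lambda+o(1)$ and is disjoint from $E_k$ with probability $1-\lambda+o(1)$, uniformly in the class. If $\delta<1$, this holds because $E_k$ is an arc modulo $3^{\ell_k+k}$ and $k-H_k\to\infty$. If $\delta=1$, then $E_k=\Z_3$.
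\end{enumerate}

Define a homomorphism $\Lambda\colon(\Z^2)^K\to\Z$ by
\[
\Lambda\big((\xi_j,\xi_j')_{0\leq j<K}\big)=\sum_{j=0}^{K-1}B^{2j}(\xi_j+B\xi_j').
\]
If a nonzero vector $V$ has all its entries in $(-B,B)$, then
\begin{equation}\label{eq:Lambda}
0<|\Lambda(V)|<B^{2K}\leq M/11 .
\end{equation}
The roof function is $r=M+\Lambda\circ V_Kf$. It satisfies $|r-M|\leq M/11$ and $\int r\,d\PP=M$. Its ergodic sums under the rotation $y\mapsto y+K$ are
\begin{equation}\label{eq:sums}
r^{(t)}(y):=\sum_{i=0}^{t-1}r(y+Ki)=Mt+\Lambda(V_{Kt}f(y)).
\end{equation}
Let $Z=\{(y,u):y\in\Z_3\setminus\Z,\ 0\leq u<r(y)\}$, with $u$ an integer. Let $T(y,u)=(y,u+1)$, where $(y,r(y))$ is identified with $(y+K,0)$. The product of $\PP/M$ with counting measure is a $T$-invariant probability measure $\nu$ on $Z$. Since $3\nmid K$, the rotation is minimal and uniquely ergodic, and so $\nu$ is ergodic. We call $\{(y,u)\in Z:u=0\}$ the \emph{base}.

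\begin{proposition}\label{prop:model}
The system $(Z,\nu,T)$ is isomorphic to an infinite strictly ergodic subshift $Y\subset\{0,1\}^\Z$ with $c(Y)\leq144K$. In $Y$, the distances between consecutive symbols $1$ lie in $[10M/11,12M/11]$.
\end{proposition}

\begin{proof}
Code an orbit by writing $1$ at its visits to the base and $0$ elsewhere, and let $Y$ be the closure of the set of codes. The code of $(y,0)$ is the concatenation of the blocks $10^{r(y+Ki)-1}$, $i\in\Z$.

For $w\in\cL(Y)$, consider the number of occurrences of $w$ in this code that start in $[0,r(y))$. As a function of $y$, it is bounded, it is locally constant outside a finite subset of $\Z_3$, and it is not identically zero. Its ergodic averages under the rotation therefore converge uniformly to a positive limit. The same is true of $r$. So $w$ has a uniform positive frequency, and $Y$ is strictly ergodic.

The code of $(y,u)$ determines $u$ and all the values $r(y+Ki)$. By \eqref{eq:Lambda}, it determines $f(y+i)$ for all $i\in\Z$. Suppose that $f(y+i)=f(y'+i)$ for all $i$, with $y\neq y'$. Since $f$ is constant near $y'-y$, it is constant on the points of the dense set $y+\Z$ that are close to $0$. This is false, because $f=(\pm1,0)$ on $\pm3^b+3^{b+1}\Z_3$ for every $b\notin\bigcup_kI_k$. Hence the coding is injective, and it is an isomorphism.

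Now we count the words $(f(y+i))_{0\leq i<3^a}$. There are $3^a$ choices for $y\bmod3^a$, and at most five values of $f$ at the only multiple of $3^a$ in the window. By (F1), the remaining letters are determined by at most three values of a function $\one_{E_k}$. So there are at most $40\cdot3^a$ such words, and at most $120N$ words $(f(y+i))_{0\leq i<N}$ for each $N\geq1$. A word of $\cL_n(Y)$ is determined by the height $u$ and by $\lceil11n/(10M)\rceil+1$ consecutive values of the roof. Thus
\[
p_Y(n)\leq\frac{12M}{11}\cdot120K\Big(\frac{11n}{10M}+2\Big)=144Kn+O(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:attained}
The number $\delta$ is a constant of partial rigidity of $(Z,\nu,T)$ along $(3^{k^2})_{k\in\N}$, and the system is weakly mixing.
\end{proposition}

\begin{proof}
We begin with a standard criterion; compare \cite[Lemma 4.6]{Danilenko} and \cite{DMR}. Let $t_k$ be powers of $3$ tending to infinity, let $n_k$ be increasing, and suppose that the sets $F_k=\{r^{(t_k)}=n_k\}$ satisfy $\liminf_k\PP(F_k)\geq\gamma>0$. We claim that $\gamma$ is a constant of partial rigidity along $(n_k)$.

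Indeed, $r^{(t_k)}(y+K)-r^{(t_k)}(y)=r(y+Kt_k)-r(y)$ and $Kt_k\to0$ in $\Z_3$. Hence $\PP(F_k\triangle(F_k-K))\to0$. By ergodicity, every weak limit point of $\one_{F_k}$ in $L^2(\PP)$ is a constant, and this constant is at least $\gamma$. For a measurable set $A=\bigcup_uA_u\times\{u\}\subset Z$,
\[
\nu(A\cap T^{-n_k}A)\geq\frac1M\sum_u\PP\big(F_k\cap A_u\cap(A_u-Kt_k)\big)\geq\gamma\nu(A)-o(1),
\]
which proves the claim.

Let $H\leq h\leq H_k$ and $t=3^{\ell_k+H_k-h}$, and consider the window of length $Kt$. Each strand covers all residues modulo $3^{\ell_k}$ equally often. By (F2), the points of valuation less than $\ell_k$ contribute nothing to $V_{Kt}f$. If the window is contained in $E_k$, then only multiples of $3^{\ell_k+H_k}$ can contribute, and the window contains at most one of them.

The probability that it contains none is $1-K3^{-h}$. The probability that strand $0$ contains a point congruent to $3^{\ell_k+H_k}$ modulo $3^{\ell_k+H_k+1}$ is $3^{-h-1}$, and $f=(1,0)$ at such a point. By (F3) and \eqref{eq:sums},
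\[
\PP(r^{(t)}=Mt)\geq\lambda(1-K3^{-h})-o(1),\qquad\PP(r^{(t)}=Mt+1)\geq\lambda3^{-h-1}-o(1).
\]
For $h=H_k$ we have $Mt=3^{k^2}$, and the first lower bound tends to $\delta$. This proves the first assertion.

For $h=H$ we obtain a sequence $(n_k)$ such that both $(n_k)$ and $(n_k+1)$ are partial rigidity sequences. Let $\zeta$ be an eigenvalue, with an eigenfunction of modulus one. Apply \eqref{eq:rigid} to sets of positive measure on which the eigenfunction is almost constant. This gives $\zeta^{n_k}\to1$ and $\zeta^{n_k+1}\to1$, so $\zeta=1$.
\end{proof}

\subsection{Upper bounds}

In this subsection $\delta<1$. We must show that no other sequence of times gives a larger constant. For each time, we condition on all the $3$-adic digits of $y$ below a suitable scale. The ergodic sums then have bounded oscillation, and their largest atom is at most $\delta+o(1)$.

\begin{lemma}\label{lem:osc}
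If $y\equiv y'\pmod{3^a}$ and $N\leq L3^a$, then all the entries of $V_Nf(y)-V_Nf(y')$ lie in $(-B,B)$.
\end{lemma}

\begin{proof}
Each window has at most $L$ multiples of $3^a$, and these contribute at most $2L$ to an entry of the difference. By (F1), the other points cancel, except when $a\in(\ell_k,\ell_k+k)$ and their valuation $b<a$ belongs to $I_k$. In that case each window splits into at most $2L+1$ intervals on which $\one_{E_k}$ is constant. Along a strand, the nonzero values of $\chi\one_{\val=b}$ alternate in sign. So each interval and each $b$ contribute at most $1$ in absolute value. The total is at most $2L+2H(2L+1)<B$.
\end{proof}

\begin{proposition}\label{prop:conditional}
As $a\to\infty$, we have $\at(V_Nf\mid C)\leq\delta+o(1)$, uniformly over the classes $C$ modulo $3^a$ and the integers $N\in[L_03^a,L3^a]$.
\end{proposition}

\begin{proof}
Fix $D$ with $L3^{-D}\leq\epsilon$. Let $a$ be large, and define $k$ by $\ell_{k-1}\leq a<\ell_k$.

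\emph{Case 1: $a\leq\ell_k-D$.} Put $a'=\max(a,\ell_{k-1}+H)$. Then $a\leq a'\leq a+H$ and $a'\leq\ell_k-D$. Apply Lemma~\ref{lem:renorm} to the first component $g$ of $f$, on each class modulo $3^{a'}$ contained in $C$. The resulting lengths $N'$ lie in $[q^2,L]$. Also, $g^{[a']}(z)=\chi(z)$ unless $3^D\mid z$. Hence $V_{N'}g^{[a']}=V_{N'}\chi$ outside a set of measure at most $L3^{-D}\leq\epsilon$. By Lemma~\ref{lem:atoms}, $\at(V_Nf\mid C)\leq2\epsilon\leq\delta$.

\emph{Case 2: $b=\ell_k-a$ satisfies $1\leq b<D$.} For large $k$ we have $a\geq\ell_{k-1}+k-1$. By (F1), Lemma~\ref{lem:renorm} applies to $f$, and it remains to bound $\at(V_{N'}f^{[a]})$ for $L_0\leq N'\leq L$. Set
\[
\psi=\chi\one_{\val\notin[b,b+H)}.
\]
Fix $D'\geq D$, and consider the classes of $z$ modulo $3^{D'}$ for which the window of length $N'$ contains no multiple of $3^{D'}$. They have total measure at least $1-L3^{-D'}$, and $V_{N'}\psi$ and $V_{N'}\chi$ are constant on each of them. Let $k$ be large. At a point $z+i$ of such a window, $f^{[a]}$ equals $(\psi,0)$ if $3^a(z+i)\in E_k$, and equals $(\psi,\chi-\psi)$ otherwise. Apply (F3), and then let $D'\to\infty$. Identifying $(\Z^2)^K$ with $\Z^K\times\Z^K$, we obtain, uniformly in $b,N',\xi,\xi'$,
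\begin{equation}\label{eq:mixture}
\begin{split}
\PP\big(V_{N'}f^{[a]}=(\xi,\xi')\big)\leq{}&\lambda\,\PP(V_{N'}\psi=\xi)\,\one_{\xi'=0}\\
&+(1-\lambda)\,\PP(V_{N'}\chi=\xi+\xi')+o(1).
\end{split}
\end{equation}

We claim that
\begin{equation}\label{eq:psi}
\PP(V_{N'}\psi=\xi)\leq
\begin{cases}
1-\beta&\text{if }N'=K3^b\text{ and }\xi=0,\\
1-2\beta&\text{otherwise.}
\end{cases}
\end{equation}
Note that $2/3\leq1-2\beta$ by \eqref{eq:beta}. Suppose first that $K3^b\nmid N'$. Then either two strands have consecutive positive lengths, or all have the same length, which is not a multiple of $3^b$. In both situations some strand has a length of valuation less than $b$, and Lemma~\ref{lem:weak} gives the bound $2/3$.

Suppose next that $N'=sK3^b$ for an integer $s\geq1$, so that $N'/3^{b+H}=s\beta$. If $s\beta\geq1$, apply Lemma~\ref{lem:renorm} modulo $3^{b+H}$, and then Lemma~\ref{lem:weak} to $\psi^{[b+H]}=\chi$. This gives the bound $2/3$ again. Now let $s\beta<1$. The points of valuation less than $b$ cancel on each strand. The window contains one multiple of $3^{b+H}$ with probability $s\beta$, and none otherwise. So $V_{N'}\psi=0$ with probability exactly $1-s\beta$. In the remaining event $V_{N'}\psi$ has a single nonzero entry, whose two signs are equally likely, so each nonzero value has probability at most $1/2$. This proves \eqref{eq:psi}.

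If $N'=K3^b$ and $\xi=\xi'=0$, then every strand has odd length, and so $V_{N'}\chi$ never vanishes. The right-hand side of \eqref{eq:mixture} is then at most $\lambda(1-\beta)+o(1)=\delta+o(1)$. In every other case, \eqref{eq:psi} and Lemma~\ref{lem:atoms} bound it by $\lambda(1-2\beta)+(1-\lambda)\epsilon+o(1)$. By \eqref{eq:K} and \eqref{eq:beta},
\[
(1-\lambda)\epsilon\leq(1-\delta)\frac\delta{18}\leq\beta\delta\leq\beta\lambda .
\]
So this bound is also at most $\lambda(1-\beta)+o(1)=\delta+o(1)$.
\end{proof}

Given a large time $n$, let $a(n)$ be the largest integer $a$ with $L_03^a\leq Kn/(2M)$. Then $a(n)\to\infty$. Every integer $t\in[n/(2M),2n/M]$ satisfies $L_03^{a(n)}\leq Kt\leq L3^{a(n)}$. Let $C$ be a class modulo $3^{a(n)}$. By Lemma~\ref{lem:osc}, \eqref{eq:Lambda} and \eqref{eq:sums}, the functions $r^{(t)}$ and $V_{Kt}f$ have the same level sets in $C$. Together with Proposition~\ref{prop:conditional}, these give, uniformly in $C$ and in such $t$,
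\begin{equation}\label{eq:key}
\sup_{y,y'\in C}|r^{(t)}(y)-r^{(t)}(y')|\leq\frac M{11},\qquad\at(r^{(t)}\mid C)\leq\delta+o(1)\quad(n\to\infty).
\end{equation}

\begin{proposition}\label{prop:upper}
The system $(Z,\nu,T)$ has partial rigidity rate $\delta$.
\end{proposition}

\begin{proof}
The point $T^n(y,0)$ is in the base exactly when $r^{(t)}(y)=n$ for some $t$, and then $t\in[n/(2M),2n/M]$. Suppose that $r^{(t)}(y)=r^{(t')}(y')=n$, where $y$ and $y'$ are in the same class $C$ modulo $3^{a(n)}$. By \eqref{eq:key},
\[
|r^{(t)}(y')-r^{(t')}(y')|\leq M/11<\min r,
\]
and so $t=t'$. Thus the points of $C$ that are in the base at time $n$ lie in one level set of one function $r^{(t)}$. By \eqref{eq:key}, the base $A$ satisfies $\limsup_n\nu(A\cap T^{-n}A)\leq\delta\nu(A)$. Hence $\delta_\nu\leq\delta$, and Proposition~\ref{prop:attained} gives equality.
\end{proof}

The same estimates give mild mixing. The mechanism is that nearby points drift apart by a bounded nonzero time, as in the arguments based on Ratner's property in \cite{FL}.

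\begin{proposition}\label{prop:mild}
The system $(Z,\nu,T)$ is mildly mixing.
\end{proposition}

\begin{proof}
Suppose that $\nu(A\triangle T^{-n}A)\to0$ along some sequence of times $n\to\infty$. In each class $C$ modulo $3^{a(n)}$, pick a point $y_C\notin\Z$, and define $t_C$ by $r^{(t_C)}(y_C)\leq n<r^{(t_C+1)}(y_C)$. For large $n$ we have $t_C\in[n/(2M),2n/M]$. For $y\in C$, put $\hat y=y+Kt_C$ and $e(y)=n-r^{(t_C)}(y)$. By \eqref{eq:key},
\[
T^n(y,0)=T^{e(y)}(\hat y,0),\qquad|e(y)|\leq2M,\qquad\at(e\mid C)\leq\delta+o(1).
\]
Since $T$ preserves $\nu$, the first two relations show that the law of $\hat y$ is at most $(4M+1)\PP$.

Choose $C$ uniformly, and then choose $y$ and $y'$ independently and uniformly in $C$. Write $e=e(y)$, $e'=e(y')$ and $\Phi_i(y)=\one_A(T^i(y,0))$. Fix $i\in\Z$. Approximating $\Phi_i$ by locally constant functions, we see that $\Phi_i(y)=\Phi_i(y')$ and $\Phi_i(\hat y)=\Phi_i(\hat y')$ with probability tending to one. By the assumption on $A$, the same holds for the equalities $\Phi_i(y)=\Phi_{i+e}(\hat y)$ and $\Phi_i(y')=\Phi_{i+e'}(\hat y')$. As $e$ and $e'$ are bounded, with probability tending to one we have
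\[
\Phi_i(y)=\Phi_{i+e}(\hat y)=\Phi_{i+e}(\hat y')=\Phi_{i+e-e'}(y')=\Phi_{i+e-e'}(y).
\]
Moreover, $e\neq e'$ with probability at least $1-\delta-o(1)$.

For $m\geq1$, consider the set of $y$ for which there is $p$ with $0<|p|\leq4M$ and $\Phi_i(y)=\Phi_{i+p}(y)$ for all $|i|\leq m$. We have shown that it has measure at least $1-\delta$. Letting $m\to\infty$, we find $p\neq0$ such that the invariant set
\[
\{z\in Z:\one_A(T^iz)=\one_A(T^{i+p}z)\text{ for all }i\in\Z\}
\]
has positive measure. By ergodicity, $A$ is $T^p$-invariant. Weak mixing then gives $\nu(A)\in\{0,1\}$.
\end{proof}

\subsection{System with prescribed partial rigidity rates}

It remains to glue the towers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Carry out the construction for each $\delta_i$, with pairwise distinct powers of $3$ as the parameters $M$. Proposition~\ref{prop:model} gives infinite strictly ergodic subshifts $Y_0,\dots,Y_{d-1}\subset\{0,1\}^\Z$. They are pairwise disjoint, since the distances between consecutive symbols $1$ lie in disjoint ranges. By \eqref{eq:K}, $c(Y_i)\leq144\cdot134\,\delta_i^{-1/2}$.

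By Propositions~\ref{prop:attained}, \ref{prop:upper} and \ref{prop:mild}, the invariant measure of $Y_i$ has the properties in (i) and (ii). These are preserved by isomorphisms, so they hold for the ergodic measures of the minimal subshift $X$ given by Theorem~\ref{thm:gluing}. Finally,
\[
c(X)\leq5\cdot144\cdot134\sum_{i=0}^{d-1}\delta_i^{-1/2}+4d\leq10^5\sum_{i=0}^{d-1}\delta_i^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark*}
Let $\mathcal K(\delta_0,\dots,\delta_{d-1})$ be the infimum of $c(X)$ over the infinite minimal subshifts with exactly $d$ ergodic measures, of rates $\delta_0,\dots,\delta_{d-1}$. Theorems~\ref{thm:main} and \ref{thm:lower} give
\[
\frac19\sum_{i=0}^{d-1}\delta_i^{-1/2}\leq\mathcal K(\delta_0,\dots,\delta_{d-1})\leq10^5\sum_{i=0}^{d-1}\delta_i^{-1/2}.
\]
The same bounds hold if one also requires weak mixing and a common partial rigidity sequence. We have not optimized the two constants, and we do not know whether $\delta^{1/2}\mathcal K(\delta)$ converges as $\delta\to0$. The proof of Theorem~\ref{thm:lower} bounds the logarithmic averages of $p_X(n)/n$, and it makes no assertion about $\liminf_np_X(n)/n$.
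\end{remark*}

\end{document}
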